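\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\Shift}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\PM}{PM}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stretching rays and the Shilov boundary]{Stretching rays and the Shilov boundary of the connectedness locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree $d$ polynomials whose critical points all escape at the same rate $r>0$ form a copy $Y_d(r)$ of Thurston's space $\PM(d)$ of primitive majors. It has been conjectured that the stretching rays through $Y_d(r)$ land on the Shilov boundary of the connectedness locus, and that $Y_d(r)$ tends to that boundary as $r\to0$. We prove, in every degree, that the rays have finite length and land on the Shilov boundary outside a set of majors of zero $(d-2)$-capacity. On the other hand, the sets $Y_4(r)$ have no Hausdorff limit. There is a quartic polynomial that they approach only when $\log_4 r$ is close to one of finitely many values modulo $1$.
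\end{abstract}
\maketitle

\section{Introduction}

The Mandelbrot set is best understood from the outside. Its equipotentials are circles that close down on its boundary, and by a theorem of Beurling its external rays land outside a set of angles of zero logarithmic capacity. The purpose of this paper is to see how much of this picture survives for the connectedness locus $\Con_d$ of polynomials of degree $d$.

In the approach of Thurston, Baik, Gao, Hubbard, Lindsey, Tan and D.~Thurston \cite{TBG}, the circle of angles is replaced by the space $\PM(d)$ of primitive majors, which has real dimension $d-1$. The equipotentials are replaced by the sets $Y_d(r)$ of polynomials whose critical points all escape at rate $r$. Each major $m$ determines one point $p_{m,r}$ of $Y_d(r)$, and $r\mapsto p_{m,r}$ is the stretching ray of $m$. The conjecture of \cite[\S9.6]{TBG} has two halves: that these rays land on the Shilov boundary $\Sh_d$ of $\Con_d$, and that $\Sh_d$ is what the sets $Y_d(r)$ accumulate on as $r\to0$.

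For the first half we prove the analogue of Beurling's theorem.

\begin{theorem}\label{t:landing}
Let $d\ge2$. For every major $m$ outside a subset of $\PM(d)$ of zero $(d-2)$-capacity, the path $\{p_{m,r}:0<r\le1\}$ has finite length and lands at a point of $\Sh_d$.
\end{theorem}

To discuss the second half, put
\begin{align*}
Y_d^-&=\Big\{p:\lim_{r\to0}\dist(p,Y_d(r))=0\Big\},&
Y_d^+&=\Big\{p:\liminf_{r\to0}\dist(p,Y_d(r))=0\Big\}.
\end{align*}
The sets $Y_d(r)$ have a Hausdorff limit exactly when $Y_d^-=Y_d^+$. If $\Shift_d$ denotes the shift locus, where all critical points escape, then
\begin{equation}\label{e:chain}
\Sh_d\subset Y_d^-\subset Y_d^+\subset\overline{\Shift_d}\cap\Con_d .
\end{equation}
For $d=2$ each of these four sets is the boundary of the Mandelbrot set. The conjecture asks that the first three always agree. In fact each of the inclusions can be strict.

\begin{theorem}\label{t:limits}\leavevmode
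\begin{enumerate}
\item The sets $Y_4(r)$ have no Hausdorff limit as $r\to0$. More precisely, there are a polynomial $f\in Y_4^+$ and a finite set $E\subset\R/\Z$ with the following property: if $f_k\in Y_4(r_k)$ and $f_k\to f$, then all limit points of $\log_4r_k$ modulo $1$ lie in $E$.
\item There is a polynomial in $\overline{\Shift_4}\cap\Con_4$ that is not in $Y_4^+$.
\item There is a polynomial in $Y_3^-$ that is not in $\Sh_3$.
\end{enumerate}
\end{theorem}

Part (3) is a small addition to work of Inou and Mukherjee \cite{IM2}, and already contradicts the second half of the conjecture. Part (1) says that this half cannot be repaired by replacing $\Sh_d$ with some other limit set.

We do not decide whether $Y_d(r)$ converges for $d=3$ or for $d\ge5$. Nor do we decide whether an exceptional ray in Theorem \ref{t:landing} can accumulate outside $\Sh_d$.

\section{Definitions and basic facts}

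Let $\Poly_d\cong\C^{d-1}$ be the space of monic centered polynomials of degree $d$. The Green's function $G_p(z)$ is continuous and plurisubharmonic in $(p,z)$, and $Y_d(r)$ is the set of $p\in\Poly_d$ with $G_p(c)=r$ at every critical point $c$. The largest value of $G_p$ at a critical point is a proper function of $p$ \cite{BH}. A polynomial is \emph{Misiurewicz} if all its critical points are preperiodic to repelling cycles. For a Misiurewicz polynomial, and for a polynomial in the shift locus, every cycle in $\C$ is repelling.

A \emph{primitive major} is a collection of subsets $\Theta_j\subset\R/\Z$, each with at least two points, with disjoint convex hulls in the disk, such that multiplication by $d$ sends each $\Theta_j$ to a single point and $\sum(\#\Theta_j-1)=d-1$. Collapsing each $\Theta_j$ to a point induces a path pseudo-metric on the circle. Thurston's distance $\md(m,m')$ is the uniform distance between the pseudo-metrics of $m$ and $m'$ \cite[\S3]{TBG}. We need only one property of it: if $m'$ is obtained from $m$ by rotating each $\Theta_j$ by at most $\delta$, then $\md(m,m')\le 2d\delta$.

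\begin{definition}
A finite Borel measure $\nu$ on $\PM(d)$ has \emph{finite energy} if
\[
\iint\md(m,m')^{2-d}\,d\nu(m)\,d\nu(m')<\infty,
\]
where the kernel is replaced by $\log(1/\md)$ when $d=2$. A set has \emph{zero $(d-2)$-capacity} if it is null for every measure of finite energy.
\end{definition}

For $p\in Y_d(r)$, the angles of the external rays that run into the critical points form a primitive major. We use the following two results.

\begin{theorem}[Goldberg \cite{Go}, Kiwi \cite{Ki}; see also {\cite[\S7]{DF}}]\label{t:GK}
For each $m\in\PM(d)$ and $r>0$ there is exactly one $p_{m,r}\in Y_d(r)$ with major $m$. It depends continuously on $(m,r)$.
\end{theorem}

\begin{theorem}[Dujardin--Favre \cite{DF}]\label{t:DF}
The Shilov boundary $\Sh_d$ is the support of the bifurcation measure, and is the closure of the set of Misiurewicz polynomials. For Lebesgue almost every major the stretching ray lands, and the distribution of the landing point is the bifurcation measure.
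\end{theorem}

Theorem \ref{t:DF} is stated in \cite{DF} on a finite branched cover of $\Poly_d$, which makes no difference here. It shows that landing points are dense in $\Sh_d$. Since $Y_d^-$ is closed, this gives the first inclusion in \eqref{e:chain}. The other two are immediate.

\section{Related work on stretching rays}

Stretching was introduced by Branner and Hubbard \cite{BH}. Kiwi \cite{Ki} showed that the rays of strictly preperiodic majors land, and Gao and Zeng \cite{GZ} treated non-recurrent majors. Stretching rays in general need not land, as Komori and Nakane \cite{KN} showed for real cubic polynomials; a similar phenomenon occurs for the multicorns \cite{IM1}.

Theorem \ref{t:landing} sharpens the almost everywhere statement of Dujardin and Favre, which is used in its proof. A different route to landing goes through Kiwi's description of impressions and the rigidity theorem of Kozlovski and van Strien \cite{KvS}. That route leaves aside indifferent cycles and infinitely renormalizable maps, and does not estimate lengths. Our proof uses no rigidity. Its last step is Beurling's argument \cite{Be} that a finite Dirichlet integral gives finite radial length outside a set of zero capacity. In one variable the Dirichlet integral is an area. In several variables we bound it by the mass of a Monge--Amp\`ere measure.

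Douady found parabolic cubic polynomials that lie outside $\Sh_3$ although both critical points are active \cite{DF}. They are not limits of the shift locus. Inou and Mukherjee \cite{IM2} found subtler examples, and their idea is the starting point for Theorem \ref{t:limits}. In the repelling cylinder of a real parabolic point, the basin of infinity contains a wide round annulus. If two conjugate critical points are suitably placed, a perturbation that splits the parabolic point into two repelling points must push one of them into that annulus. Sections \ref{s:parabolic} and \ref{s:cubic} follow this idea. The new point in degree four is that a third critical point makes the equations for equal escape rates have finitely many solutions. By contrast, Astorg, Cheraghi and Ch\'eritat \cite{ACC} showed that cubic polynomials with a critical orbit captured by a fixed Siegel disk do lie in $\Sh_3$.

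\section{Landing of stretching rays}

Throughout this section $n=d-1$ and $\one=(1,\dots,1)\in\R^n$.

\subsection{Holomorphic coordinates around a ray}

Mark the critical points, by setting
\[
\widehat\Poly=\Big\{(c_1,\dots,c_n,b):\sum c_j=0\Big\}\cong\C^n,\qquad
p(z)=b+d\int_0^z\prod_j(w-c_j)\,dw .
\]
The projection $\widehat\Poly\to\Poly_d$ is a proper polynomial map. The functions $g_j=G_p(p(c_j))$ are continuous and plurisubharmonic on $\widehat\Poly$, and $\max g_j$ is proper. Consider the open convex cone
\[
\Gamma=\{y\in\R_{>0}^n:\max y_j<d\min y_j\}.
\]
The B\"ottcher coordinate $\beta_p$ is univalent on $\{G_p>\max g_j/d\}$. So on the open set $\Omega=\{(g_1,\dots,g_n)\in\Gamma\}$ it is defined at all the critical values, and we obtain a proper holomorphic map
\[
\Psi=\big(\beta_p(p(c_j))\big)_j:\ \Omega\longrightarrow R=\{w\in\C^n:(\log|w_j|)_j\in\Gamma\}.
\]
Let $R^*\subset R$ be the set where the $w_j$ are distinct. The next lemma is a standard surgery.

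\begin{lemma}\label{l:cover}
The map $\Psi$ is a covering over $R^*$.
\end{lemma}

\begin{proof}
Since $\Psi$ is proper, it suffices to find a local holomorphic section through any $p\in\Psi^{-1}(R^*)$. Choose $s$ with $\max g_j/d<s<\min g_j$, and small disjoint disks $D_j\subset\{s<G_p<ds\}$ around the critical values. For $w$ near $\Psi(p)$, take a quasiconformal homeomorphism $h_w$ that is the identity outside $\bigcup D_j$, sends $p(c_j)$ to $\beta_p^{-1}(w_j)$, depends holomorphically on $w$, and is the identity for $w=\Psi(p)$.

The map $h_w\circ p$ agrees with $p$ on $\{G_p>s\}$. It is holomorphic outside $p^{-1}(\bigcup D_j)$, a set that each of its orbits visits at most once. So it preserves a bounded conformal structure that is standard on $\{G_p>s\}$ and depends holomorphically on $w$. Straightening this structure by a map $\chi_w(z)=z+O(1/z)$ gives a monic centered polynomial with marked critical points, depending holomorphically on $w$. Its B\"ottcher coordinate is $\beta_p\circ\chi_w^{-1}$, so its image under $\Psi$ is $w$.
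\end{proof}

Call a major \emph{separated} if it consists of $n$ pairs $\Theta_j$ whose images $d\Theta_j$ are distinct. Near a separated major, the numbers $x_j=2\pi d\,\Theta_j$ are coordinates on $\PM(d)$. Let them range over a small ball $U\subset\R^n$, and write $m(x)$ for the corresponding major. The map $x\mapsto m(x)$ is Lipschitz.

The wedge $W=\{y+ix:y\in\Gamma,\ x\in U\}$ is convex, and the coordinatewise exponential embeds it in $R^*$. By Lemma \ref{l:cover} this embedding lifts to an injective holomorphic map
\[
F:W\to\widehat\Poly,\qquad g_j(F(y+ix))=y_j .
\]
By Theorem \ref{t:GK} and the uniqueness of lifts, we may choose $F$ so that $F(t\one+ix)$ projects to $p_{m(x),\,t/d}$ for all $x\in U$ and $t>0$.

\subsection{An energy estimate}

Let $\kappa=1/20$. Fix concentric balls $U''\Subset U'\Subset U$, and a positive number $t_0<1$ smaller than the differences of their radii. For $x\in U'$ and $0<t<t_0$, let $M(x,t)$ be the supremum of $\|DF\|$ on the ball of radius $\kappa t$ about $t\one+ix$.

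\begin{proposition}\label{p:energy}
We have $\displaystyle\int_{U'}\int_0^{t_0}M(x,t)^2\,dt\,dx<\infty$.
\end{proposition}

\begin{proof}
Let $a=(1,a_2,\dots,a_n)$ with $|a_j-1|\le1/4$, so that $a\in\Gamma$. Consider the positive measure
\[
\mu_a=dd^c\|\cdot\|^2\wedge\bigwedge_{j=2}^n dd^c\max(g_j,a_jg_1)
\]
on $\widehat\Poly$. Its potentials are locally bounded uniformly in $a$. By the Chern--Levine--Nirenberg inequality \cite[Ch.~III, \S3]{De}, its mass on the compact set $\{\max g_j\le3\}$ is bounded independently of $a$.

We compute $F^*\mu_a$. Write $\zeta=y+ix$, and use the linear coordinates $\xi_1=\zeta_1$ and $\xi_j=\zeta_j-a_j\zeta_1$ for $j\ge2$. Then $\max(y_j,a_jy_1)$ differs from $\max(\re\xi_j,0)$ by a pluriharmonic function, and $dd^c\max(\re\xi_j,0)$ is a constant times length measure on the imaginary axis of the $\xi_j$-plane. Also $\partial/\partial\xi_1=\sum a_j\partial_j$, where $\partial_j=\partial/\partial\zeta_j$. Thus $F^*\mu_a$ lives on $\{ta+ix\}$, where it is a fixed positive constant times $\|\sum a_j\partial_jF\|^2\,dt\,dx$. As $F$ is injective,
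\begin{equation}\label{e:direction}
\int_U\int_0^2\Big\|\sum_j a_j\,\partial_jF(ta+ix)\Big\|^2dt\,dx\le C .
\end{equation}

This controls only one derivative at each point. To recover the others, put $u(\zeta)=\sum y_j\,\partial_jF(\zeta)$. Integrating \eqref{e:direction} over $a$ and using $dy=t^{n-1}dt\,da$ gives
\begin{equation}\label{e:u}
\int_{W'}\|u\|^2\,y_1^{-n-1}\,dy\,dx<\infty,
\end{equation}
where $W'\subset W$ is defined by $y_1<2$ and $|y_j/y_1-1|\le1/4$. Now
\[
\frac{\partial u}{\partial\bar\zeta_j}=\frac12\,\partial_jF,\qquad \Delta u=2\sum_j\partial_j^2F .
\]
The second identity shows that $u$ is biharmonic. The first identity and the interior gradient estimate for biharmonic functions give
\[
M(x,t)^2\le C\,t^{-2n-2}\int_{B(t\one+ix,\,2\kappa t)}\|u\|^2 .
\]
These balls lie in $W'$, and $y_1$ is comparable to $t$ on them. The set of $(x,t)$ whose ball contains a given point has measure at most $Cy_1^{n+1}$. So the integral of $M^2$ is at most a constant times \eqref{e:u}.
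\end{proof}

\subsection{Proof of Theorem \ref{t:landing}}

Let $\nu$ be a measure of finite energy. We must show that the conclusion holds $\nu$-almost everywhere.

For $d=2$ all majors are separated. For $d\ge3$, a major that is not separated is determined, up to finitely many choices, by at most $d-2$ angles. Such majors are therefore covered by countably many injective Lipschitz images of Borel subsets of $\R^{d-2}$. No nonzero measure on $\R^{k}$ has finite energy for the kernel $|x-x'|^{-k}$, so these majors form a $\nu$-null set.

The separated majors are covered by countably many charts $U''$ as above, so we may work in one of them. Because $m(x)$ is Lipschitz, $\nu$ gives a measure on $U''$ that has finite energy for the kernel $|x-x'|^{1-n}$, or for the logarithmic kernel if $n=1$. For $x\in U''$ and $\delta\le t_0$, set
\[
J_\delta(x)=\int_0^\delta\int_{|x'-x|<\delta}\frac{M(x',t)}{(|x-x'|+t)^n}\,dx'\,dt .
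\]
The integral of $(|x_1-x'|+t)^{-n}(|x_2-x'|+t)^{-n}$ over $(x',t)\in U'\times(0,t_0)$ is at most $C|x_1-x_2|^{1-n}$ when $n\ge2$, and at most $C(1+|\log|x_1-x_2||)$ when $n=1$. The Cauchy--Schwarz inequality and Proposition \ref{p:energy} now give $\int J_{t_0}\,d\nu<\infty$.

Fix $x$ with $J_{t_0}(x)<\infty$. Then $J_\delta(x)\to0$ as $\delta\to0$. Let $L_\delta(x)$ be the length of the path $F(t\one+ix)$, $0<t<\delta$. We have $\|DF(t\one+ix)\|\le M(x',t)$ whenever $|x'-x|<\kappa t$. Averaging over these $x'$ and integrating in $t$ gives
\[
L_\delta(x)\le CJ_\delta(x).
\]
So the path has finite length and converges to a point $F^*(x)$. The same then holds for its projection, the stretching ray.

It remains to locate the landing point. By Proposition \ref{p:energy} and Theorem \ref{t:DF}, for Lebesgue almost every $x'$ the limit $F^*(x')$ exists and projects into $\Sh_d$. If $|x'-x|<\kappa\delta/2$ and $\delta/2<t<\delta$, then
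\[
\|F^*(x)-F^*(x')\|\le L_\delta(x)+L_\delta(x')+\delta M(x',t).
\]
The mean of each of the last two terms over these $(x',t)$ is at most
\[
C\delta^{-n}\int_0^\delta\int_{|x'-x|<\delta}M(x',t)\,dx'\,dt\le C'J_\delta(x).
\]
Letting $\delta\to0$, we see that $F^*(x)$ is a limit of points that project into the closed set $\Sh_d$. \qed

\section{Escape rates near a parabolic polynomial}\label{s:parabolic}

From now on it is convenient not to require polynomials to be monic and centered. Normalizing by affine conjugacy can be done continuously near any given polynomial, and it does not change critical escape rates.

\subsection{Fatou coordinates}

\begin{definition}
A real polynomial $f$ of degree $d$ is \emph{admissible} if it has a real fixed point $z_0$ such that
\begin{itemize}
\item[i.] $f(z)=z+a_2(z-z_0)^2+a_3(z-z_0)^3+\cdots$ with $a_2>0$;
\item[ii.] $f(x)>x$ for all real $x>z_0$;
\item[iii.] every critical point lies in the immediate basin of $z_0$.
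\end{itemize}
Its \emph{r\'esidu it\'eratif} is $\rho=1-a_3/a_2^2$.
\end{definition}

Let $f$ be admissible. It has an attracting Fatou coordinate $\phi$, defined on the basin of $z_0$, and an entire repelling Fatou parametrization $\psi$ (see \cite{Mi}). They satisfy
\[
\phi\circ f=\phi+1,\qquad f(\psi(\zeta))=\psi(\zeta+1),
\]
and $\psi$ maps a left half-plane injectively onto a repelling petal. We choose both maps to commute with complex conjugation, so that $\psi(\R)=(z_0,\infty)$. For the critical points $c_j$ of $f$, put
\[
H=G_f\circ\psi,\qquad \tau_j=\phi(c_j),\qquad H_j(\sigma)=H(\tau_j+\sigma).
\]
The function $H$ is continuous on $\C$, harmonic on $A=\{H>0\}$, and satisfies $H(\zeta+1)=d\,H(\zeta)$.

By (iii) the immediate basin is completely invariant, so its boundary is the Julia set. That boundary is a Jordan curve \cite{RY}. The inverse B\"ottcher coordinate $B$, chosen real and positive at infinity, therefore extends to a homeomorphism on $\{|w|\ge1\}$, and $B(1)=z_0$.

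\begin{lemma}\label{l:band}\leavevmode
\begin{enumerate}
\item There is a conformal isomorphism $\Lambda$ from $A$ to the right half-plane, positive on $\R$, with $H=\re\Lambda$ and $\Lambda(\zeta+1)=d\,\Lambda(\zeta)$. Thus $A/\Z$ is an essential annulus in $\C/\Z$ of modulus $\pi/\log d$.
\item The set $A$ contains the strip $|\im\zeta|\le\frac{\pi}{2\log d}-\frac{\log4}{2\pi}$. This bound exceeds $1.2$ for $d=3$, and exceeds $0.91$ for $d=4$.
\item The function $\Lambda$ is not a constant multiple of $d^{\,\zeta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\zeta\in A$, the points $B^{-1}(\psi(\zeta-k))$ tend to $1$ as $k\to\infty$. Hence, with the principal logarithm, $d^k\log B^{-1}(\psi(\zeta-k))$ is eventually constant. Call its value $\Lambda(\zeta)$. Then $\Lambda$ is holomorphic and $\psi=B\circ\exp\Lambda$ on $A$. It is injective because $\psi$ is injective on a left half-plane. It is onto because, for $\re w>0$, the backward orbit $B(e^{w/d^k})$ tends to $z_0$ and so eventually lies in the repelling petal. This proves (1).

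By symmetry, the part of $A/\Z$ above the real line has modulus $\pi/(2\log d)$. The map $e^{2\pi i\zeta}$ sends it to an annulus between the unit circle and a connected compact set containing $0$. If $\zeta\notin A$ has height $y>0$, that set also contains a point of absolute value $e^{-2\pi y}$. By Gr\"otzsch's theorem \cite[Ch.~II]{LV}, the modulus is then less than $\frac1{2\pi}\log(4e^{2\pi y})$. This proves (2).

If $\Lambda$ were a multiple of $d^{\,\zeta}$, then, $\psi$ being entire, the function $Q(w)=B(e^w)$ would extend holomorphically across $w=2\pi i$. By periodicity it would extend across $w=0$. The identity $f(Q(w))=Q(dw)$ would then give $f'(z_0)=d^k$, where $k\ge1$ is the local degree of $Q$ at $0$. This is false.
\end{proof}

We will use the following remark twice. Each component of the complement of an essential annulus in $\C/\Z$ is unbounded. So if such an annulus contains the boundary of a relatively compact open set, it contains that set.

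\subsection{Perturbations}

The basic result on parabolic implosion is as follows.

\begin{theorem}[Douady \cite{Do}, Lavaurs \cite{La}, Shishikura \cite{Sh}]\label{t:lavaurs}
There is a constant $C_f$, depending only on $f$, $\phi$ and $\psi$, with the following property. Suppose that $f_k\to f$, and that $f_k$ has a fixed point tending to $z_0$ with multiplier $e^{2\pi i\alpha_k}$, where $0\ne\alpha_k\to0$ and $|\arg\alpha_k|<\pi/4$. If $N_k$ are integers with $N_k-1/\alpha_k+C_f\to\sigma$, then $f_k^{N_k}\to\psi(\phi+\sigma)$ locally uniformly on the basin of $z_0$.
\end{theorem}

In this situation we say that the sequence $f_k$ has \emph{phase} $\sigma$. All our perturbations have degree $d$. If $c_{j,k}\to c_j$ are their critical points, continuity of the Green's function gives
\begin{equation}\label{e:rates}
d^{N_k}G_{f_k}(c_{j,k})\longrightarrow H_j(\sigma).
\end{equation}

\begin{lemma}\label{l:phase}\leavevmode
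\begin{enumerate}
\item Any sequence $f+\delta_k$ with $0<\delta_k\to0$ has a subsequence with a real phase, and every real phase occurs in this way.
\item If $f_k\to f$ and all fixed points of $f_k$ in $\C$ are repelling, then a subsequence has a phase $\sigma$ with $|\im\sigma|\le\pi\rho$.
\item If $H_j(\sigma)>0$ for all $j$, then $f\in\overline{\Shift_d}$ and $|\im\sigma|\le\pi\rho$. In particular $\rho\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $z_0$ splits into two fixed points, with multipliers $\lambda=e^{2\pi i\alpha}$ and $\lambda'=e^{2\pi i\alpha'}$. By the residue theorem, $\frac1{1-\lambda}+\frac1{1-\lambda'}$ tends to $a_3/a_2^2$. Since $\frac1{\log\lambda}=\frac1{\lambda-1}+\frac12+o(1)$, this says that
\begin{equation}\label{e:index}
\frac1\alpha+\frac1{\alpha'}\longrightarrow2\pi i\rho .
\end{equation}

For $f+\delta$ the two multipliers are complex conjugate. We label them so that $\re\alpha>0$. Then $\im(1/\alpha)\to\pi\rho$, while $\re(1/\alpha)$ tends continuously to $+\infty$. So subsequences with a phase exist, and the phases that occur fill a horizontal line. The limit map $\psi(\phi+\sigma)$ is real, so $\sigma-\bar\sigma$ is a period of $\psi$. As $\psi$ is injective on a left half-plane, $\sigma$ is real. This proves (1), and shows that $\im C_f=\pi\rho$.

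If both fixed points are repelling, then $1/\alpha$ and $1/\alpha'$ have positive imaginary parts. By \eqref{e:index} these lie in $(0,2\pi\rho+o(1))$, and after relabelling $\re(1/\alpha)\to+\infty$. So a subsequence has a phase, and any phase satisfies
\[
\im\sigma=\pi\rho-\lim\im(1/\alpha_k)\in[-\pi\rho,\pi\rho].
\]
This proves (2).

Finally, any $\sigma\in\C$ is the phase of the sequence $f(z)+(e^{2\pi i\alpha_k}-1)(z-z_0)$ with $1/\alpha_k=k+C_f-\sigma$. Under the hypothesis of (3), formula \eqref{e:rates} puts these maps in the shift locus for large $k$. Their fixed points are then repelling, and the preceding paragraph applies.
\end{proof}

\section{Limits of $Y_3(r)$}\label{s:cubic}

The cubic case shows the mechanism in its simplest form. The family, and the reason that it leaves $\Sh_3$, are those of \cite{IM2}.

\begin{proof}[Proof of Theorem \ref{t:limits}(3)]
Let $f(z)=z+z^2+az^3$ with $a\ge1/3$, so that $\rho=1-a\le2/3$. The critical points $c_\pm$ are complex conjugate, and they coincide when $a=1/3$. The immediate basin of $0$ contains one of them, and hence both. So $f$ is admissible.

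The height $\eta=|\im\tau_\pm|$ is continuous in $a$ and vanishes at $a=1/3$. For $a>1$ we have $\rho<0$, so $\eta>1.2$ by Lemma \ref{l:band}(2) and Lemma \ref{l:phase}(3) with $\sigma=0$. Choose $a$ with $\eta=1.1$.

If $|\im\sigma|\le\pi\rho<2.2$, then one of the points $\tau_\pm+\sigma$ lies in the strip $|\im\zeta|\le1.1$. So one of $H_\pm(\sigma)$ is positive. By Lemma \ref{l:phase}(2) and \eqref{e:rates}, $f$ is not a limit of Misiurewicz polynomials. Thus $f\notin\Sh_3$.

For real $\sigma$ both $H_\pm(\sigma)$ are positive. By Lemma \ref{l:phase}(1) and \eqref{e:rates}, both critical points of $f+\delta$ escape for all small $\delta>0$. By symmetry they have the same rate $r(\delta)$. This rate is continuous and tends to $0$, so $f\in Y_3^-$.
\end{proof}

\section{Limits of $Y_4(r)$}

We now add a real critical point that takes a long time to reach the attracting petal. After perturbation it escapes much more slowly than the conjugate pair, unless that pair is sent close to the Julia set.

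\subsection{A quartic family}

For $s\in I=[0.585,\,2/3]$ and small $\varepsilon\ge0$, put
\[
f_{s,\varepsilon}(z)=z+\frac{(z-1)^2\big((z+1)^2+\varepsilon\big)}{4\iota},\qquad \iota=2s(4s^2-1).
\]
Conditions (i) and (ii) hold at $z_0=1$, and $\rho=1-16\iota/(4+\varepsilon)^2$. On $I$, the number $\iota$ increases from $0.4316\ldots$ to $28/27$. So for small $\varepsilon$,
\begin{equation}\label{e:rho}
\pi\rho<1.8\ \text{ on } I,\qquad \rho<0\ \text{ at } s=2/3 .
\end{equation}
For $\varepsilon=0$ the critical points are the roots of $z^3-z+\iota$, namely
\[
c_0=-2s<-1,\qquad c_\pm=s\pm i\sqrt{3s^2-1}.
\]
We use the same names for their continuations. The interval $(-1,1)$ is in the basin of $1$, so we may normalize by $\phi(0)=0$ and $\psi(0)=2$. Then $\phi$, $\psi$ and $H$ depend continuously on $(s,\varepsilon)$, including at $\varepsilon=0$.

\begin{lemma}\label{l:estimate}
For $\varepsilon=0$ and all $s\in I$, the points $c_\pm$ lie in the basin of $1$. At $s=0.585$ we have $|\im\phi(c_\pm)|<0.7$.
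\end{lemma}

This is an elementary computation, which is given in Appendix \ref{a:estimate}.

\begin{lemma}\label{l:lag}
If $\varepsilon>0$ is small enough, then for all $s\in I$ the polynomial $f_{s,\varepsilon}$ is admissible, and for either choice of sign
\begin{equation}\label{e:lag}
H_0(\sigma)<H_\pm(\sigma)\quad\text{whenever }|\im\sigma|\le1.8\text{ and }|\im(\tau_\pm+\sigma)|\le0.9 .
\end{equation}
\end{lemma}

\begin{proof}
The polynomial is increasing on $[c_0,\infty)$. For $\varepsilon=0$ the orbit of $c_0$ increases to the fixed point $-1$. The immediate basin of $1$ must contain a critical point, so by symmetry it contains both $c_\pm$. A path in this basin from $c_\pm$ to $1/2$ is carried into an attracting petal by some iterate, and this persists under a small change of $(s,\varepsilon)$. By compactness of $I$, the points $c_\pm$ stay in the immediate basin for small $\varepsilon$, and $\tau_\pm$ stay bounded.

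For $\varepsilon>0$ we have $f_{s,\varepsilon}(x)>x$ for all real $x\ne1$. So $[c_0,1)$ lies in the immediate basin, and $f_{s,\varepsilon}$ is admissible. The number of iterates that $c_0$ needs to reach $[0,1)$ tends to infinity as $\varepsilon\to0$, uniformly in $s$. Since $\phi$ is increasing on $[c_0,1)$, the real number $\tau_0$ tends uniformly to $-\infty$.

The function $4^{-\re\zeta}H(\zeta)$ has period $1$. By continuity it is bounded above on $|\im\zeta|\le1.8$, uniformly in the parameters. For $\varepsilon>0$, the function $H$ is positive and harmonic on $|\im\zeta|<0.91$, and $H(0)$ is bounded away from $0$. By Harnack's inequality, $4^{-\re\zeta}H(\zeta)$ is uniformly bounded away from $0$ on $|\im\zeta|\le0.9$. Under the conditions of \eqref{e:lag} we thus have $H_0(\sigma)\le C4^{\tau_0}H_\pm(\sigma)$, and the lemma follows.
\end{proof}

Fix such an $\varepsilon$, small enough for \eqref{e:rho}, and write $f_s=f_{s,\varepsilon}$. Let $\eta(s)=|\im\tau_\pm|$, a continuous function of $s$. By Lemma \ref{l:estimate} we may assume that $\eta(0.585)<0.9$. On the real line we always have $H_+=H_-$ and $H_0>0$. By \eqref{e:rho} and Lemma \ref{l:phase}(3),
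\begin{equation}\label{e:end}
H_+(0)=0\quad\text{at } s=2/3 .
\end{equation}
In particular $\eta(2/3)>0.9$. Choose $s_1\in I$ with $\eta(s_1)=0.9$.

\subsection{Escape at unequal rates}

\begin{proof}[Proof of Theorem \ref{t:limits}(2)]
Take $f=f_{s_1}$, which lies in $\Con_4$. All three functions $H_j$ are positive at $\sigma=0$, so $f\in\overline{\Shift_4}$ by Lemma \ref{l:phase}(3).

If $f$ were in $Y_4^+$, then Lemma \ref{l:phase}(2) and \eqref{e:rates} would give a phase $\sigma$ with $|\im\sigma|<1.8$ and $H_0(\sigma)=H_+(\sigma)=H_-(\sigma)$. But one of the points $\tau_\pm+\sigma$ lies in the strip $|\im\zeta|\le0.9$. This contradicts \eqref{e:lag}.
\end{proof}

\subsection{Escape at equal rates}

Let $O$ be the set of $s\in[s_1,2/3]$ for which $H_+(\sigma)<H_0(\sigma)$ at some real $\sigma$. It is relatively open, and it contains $2/3$ by \eqref{e:end}. Put $s_2=\inf O$ and $f=f_{s_2}$. The minimum of the periodic function $H_+/H_0$ on $\R$ is continuous in $s$, and it exceeds $1$ at $s_1$ by \eqref{e:lag}. Hence $s_1<s_2<2/3$, and the minimum equals $1$ at $s_2$. In the rest of this section, $H$, $A$ and $\eta$ refer to $f$.

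By \eqref{e:lag} we must have $\eta>0.9$. Since $H_\pm\ge H_0>0$ on $\R$, the set $A$ contains the lines $\im\zeta=\pm\eta$. So it contains the strip between them. It follows that
\begin{equation}\label{e:cover}
\max(H_+,H_-)>0\ \text{ on }\ \Sigma=\{|\im\sigma|\le2\eta\},\qquad\text{and}\qquad \pi\rho<2\eta .
\end{equation}

\begin{lemma}\label{l:distinct}\leavevmode
\begin{enumerate}
\item The functions $H_+$ and $H_0$ are not identical on $\R$.
\item The functions $H_+$ and $H_-$ are not identical near any point of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the strip $|\im\zeta|\le\eta$ we have a Fourier expansion
\[
\Lambda(\zeta)=\sum_{k\in\Z}\ell_k\,e^{\omega_k\zeta},\qquad\omega_k=\log4+2\pi ik,
\]
and $\ell_0>0$ because $\Lambda>0$ on $\R$. For real $\sigma$, the number $H_+(\sigma)$ is the mean of $\Lambda(\tau_++\sigma)$ and $\Lambda(\tau_-+\sigma)$. If $H_+=H_0$ on $\R$, comparing coefficients gives
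\[
|\cos(\omega_k\eta)|=4^{\,\tau_0-\re\tau_+}\quad\text{whenever }\ell_k\ne0 .
\]
But $|\cos(\omega_k\eta)|^2=\cos^2(\eta\log4)+\sinh^2(2\pi k\eta)$ is larger for $k\ne0$ than for $k=0$. So $\Lambda=\ell_04^\zeta$, contrary to Lemma \ref{l:band}(3).

Suppose next that $H_+=H_-$ near a point of $\Sigma$. By \eqref{e:cover}, that point lies in a component $V$ of $\{H_+>0,\ H_->0\}$. The two harmonic functions agree on $V$, so both vanish on $\partial V$. By \eqref{e:cover} again, $\partial V$ misses $\Sigma$, and hence $\Sigma\subset V$. Then $A$ contains the strip $|\im\zeta|\le3\eta$. So $A/\Z$ has modulus at least $6\eta>\pi/\log4$, contrary to Lemma \ref{l:band}(1).
\end{proof}

\begin{proposition}\label{p:in}
The polynomial $f$ belongs to $Y_4^+$.
\end{proposition}

\begin{proof}
Consider the real polynomials $f_s+\delta$ on the rectangle $|s-s_2|<\gamma$, $0<\delta<\gamma$, where $\gamma$ is small. They move every real point to the right, so their real critical point escapes. The other two critical points have equal rates by symmetry.

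By Lemma \ref{l:distinct}(1), at $s=s_2$ we have $H_+>H_0$ at some real phase. For $s\in O$ we have $H_+<H_0$ at some real phase. By Lemma \ref{l:phase}(1) and \eqref{e:rates}, the continuous function $G(c_+)-G(c_0)$ takes both signs on the rectangle. So it vanishes somewhere, and there the polynomial lies in $Y_4(r)$ for some $r>0$. As $\gamma\to0$ these polynomials tend to $f$, and so $r\to0$.
\end{proof}

\begin{proposition}\label{p:finite}
The set $S=\{\sigma\in\C/\Z: H_0(\sigma)=H_+(\sigma)=H_-(\sigma)>0\}$ is finite.
\end{proposition}

\begin{proof}
By Lemma \ref{l:phase}(3), $S$ lies in $|\im\sigma|\le\pi\rho$. By \eqref{e:cover} the three functions cannot all vanish at a limit point of $S$. So $S$ is compact.

Near a point of $S$ the function $H_+-H_-$ is harmonic, and it is not identically zero by Lemma \ref{l:distinct}(2). Its zero set is therefore a finite union of regular analytic arcs passing through the point. On each arc, $H_+-H_0$ either vanishes identically or has an isolated zero. Thus $S$ is a finite graph whose vertices all have even valence.

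Suppose that $S$ is infinite. Then it contains a simple closed curve $\gamma$, and $\gamma\ne\R/\Z$ by Lemma \ref{l:distinct}(1). So the complement of $\gamma\cup\R/\Z$ in the cylinder has a relatively compact component $V$, which lies in $\Sigma/\Z$. Each of the essential annuli $(A-\tau_\pm)/\Z$ contains $\gamma\cup\R/\Z$, and hence contains $\overline V$. The ratio $H_+/H_-$ is well defined on $\overline V$ and equals $1$ on $\partial V$. Being locally a ratio of positive harmonic functions, it obeys the maximum and minimum principles. So it equals $1$ on $V$, which contradicts Lemma \ref{l:distinct}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limits}(1)]
We have $f\in Y_4^+$ by Proposition \ref{p:in}. Since $H_0(\sigma+1)=4H_0(\sigma)$, the set
\[
E=\{\log_4H_0(\sigma):\sigma\in S\}\subset\R/\Z
\]
is well defined, and it is finite by Proposition \ref{p:finite}.

Let $f_k\in Y_4(r_k)$ tend to $f$. By Lemma \ref{l:phase}(2), every subsequence has a further subsequence with a phase $\sigma$ such that $|\im\sigma|\le\pi\rho$. Along it, \eqref{e:rates} gives
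\[
4^{N_k}r_k\longrightarrow H_0(\sigma)=H_+(\sigma)=H_-(\sigma).
\]
The common value is positive by \eqref{e:cover}. So $\sigma\in S$, and $\log_4r_k$ tends to a point of $E$ modulo $1$.

In particular, if the class of $t\in\R$ is not in $E$, then the sets $Y_4(4^{t-k})$ stay a definite distance from $f$ as $k\to\infty$. Thus $f\notin Y_4^-$, and $Y_4(r)$ has no Hausdorff limit.
\end{proof}

\appendix
\section{Proof of Lemma \ref{l:estimate}}\label{a:estimate}

Let $\varepsilon=0$, and use the coordinate $w=\iota/(1-z)$. Put $t=1/w$, $b=\iota/2<0.52$ and $\beta=1-bt$. In this coordinate the polynomial becomes
\[
T(w)=\frac{w}{1-t\beta^2}=w+\frac1{\beta^{-2}-t}.
\]

\subsection*{An attracting half-plane}
Write $D[x,y]$ for the closed disk with diameter $[x,y]\subset\R$. If $\re w\ge2$, then $t\in D[0,1/2]$. Hence $1+(2b-1)t\in D[0.5,\,1.02]$, and
\[
|\beta^{-2}-1-2bt|\le(1-0.26)^{-2}-1-0.52<0.31 .
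\]
So $\beta^{-2}-t\in D[0.19,\,1.33]$, which gives
\begin{equation}\label{e:step}
\re T(w)\ge\re w+\tfrac34 .
\end{equation}
The half-plane $\re w\ge2$ therefore lies in the basin of $z=1$.

\subsection*{The critical values}
At a critical point $c$ we have $\iota=c(1-c^2)$, so the critical value is $c+(1-c^2)/(4c)$. Its coordinate is
\[
w=\frac{4c^2(1+c)}{3c-1}=\frac43c^2+\frac{16}9c+\frac{16}{27}+\frac{16}{27(3c-1)} .
\]
For $c=c_\pm$, put $q=|3c-1|^2=36s^2-6s-8$. Then
\begin{align*}
\re w&=\Big(\frac43(1-2s^2)+\frac{16}9s+\frac{16}{27}\Big)+\frac{16(3s-1)}{27q},\\
|\im w|&=\sqrt{3s^2-1}\;\Big|\frac83s+\frac{16}9-\frac{16}{9q}\Big| .
\end{align*}
The first summand of $\re w$ decreases for $s>1/3$. The second decreases as well, since its derivative has the sign of $-108s^2+72s-30<0$. At $s=2/3$ their sum is $56/27>2$. So $c_\pm$ lie in the basin of $1$ for all $s\in I$.

\subsection*{The height at $s=0.585$}
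Here $q=0.8101$, and the formulas give $\re w=2.605\ldots$ and $|\im w|=0.186\ldots$ for the two critical values. Differentiating $T$, we find
\[
T'(w)-1=\frac{t^2\beta\,(2b-\beta^3)}{(1-t\beta^2)^2}.
\]
For this $s$ we have $b<1/2$. On $\re w\ge2$ we have $|\beta|\le1$, and
\[
|2b-\beta^3|\le(1-2b)+3|1-\beta|\le1 .
\]
So $|T'(w)-1|\le(|w|-1)^{-2}$. In the coordinate $w$, the derivative of $\phi$ tends to $1$ as $\re w\to+\infty$, and so $\phi'(w)=\prod_{k\ge0}T'(T^k(w))$. By \eqref{e:step}, for $\re w\ge2.6$,
\[
\log|\phi'(w)|\le\sum_{k\ge0}\frac1{(1.6+0.75k)^2}\le\frac1{1.6^2}+\frac1{0.75\cdot1.6}<1.23 .
\]
Thus $|\phi'|<3.5$ there. As $\phi$ is real on the real axis, integrating along a vertical segment gives
\[
|\im\phi(c_\pm)|=|\im\phi(f_{s,0}(c_\pm))|<3.5\cdot0.19<0.7 .
\]
This completes the proof. \qed

\end{document}
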